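\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,parskip}

\newcommand{\PP}{\mathbb{P}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Maximal singular fibres of elliptic K3 surfaces:\\ a proof by comparing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\textbf{Abstract.}\ By a theorem of Sch\"utt, the largest multiplicative and
additive fibres on elliptic K3 surfaces are $I_{19}$ and $I_{14}^*$ outside
characteristic 2, and $I_{18}$ and $I_{13}^*$ in characteristic 2. We give a
short proof which can be checked by hand. It uses only the Weierstrass model,
Tate's algorithm and the degrees of a few polynomials.
\end{small}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and let
\[
\pi:X\to\PP^1
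\]
be an elliptic K3 surface over $k$. As in \cite{S}, the fibration has a section
and a smooth generic fibre. We ask how many components a singular fibre can have.
Only the Kodaira types $I_n$ and $I_n^*$ matter, since all others have at most
nine components.

For $p=0$, the sharp bounds follow from $\rho(X)\leq 20$, or from Davenport's
inequality for $\deg(f^3-g^2)$ \cite{D}. Equations for the surfaces attaining them
are in \cite{Sh}. For $p>0$, the Picard number can be $22$, and Davenport's
inequality fails in general \cite{SS1}. Sch\"utt showed that no larger fibres
appear all the same.

\begin{Theorem}[Sch\"utt {\cite[Thm.~1.1]{S}}]\label{Thm}
The largest $n$ such that some elliptic K3 surface over $k$ has a fibre of type
$I_n$ is $19$ if $p\neq 2$, and $18$ if $p=2$. For type $I_n^*$, it is $14$ if
$p\neq 2$, and $13$ if $p=2$.
\end{Theorem}

For odd $p$, the proof in \cite{S} rests on Artin's theory of supersingular K3
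surfaces \cite{A}, the height pairing and an analysis of torsion sections. For
$p=2$, it eliminates coefficients in three normal forms. Sch\"utt and Schweizer
later derived the bounds for $p>3$ from the Pesenti--Szpiro inequality, with an
extra argument for inseparable $j$-maps \cite[\S 4]{SS1}. They also classified the
surfaces with a maximal fibre \cite{SS2}. There, for $p\neq 2$, they solve for the
coefficients one at a time, with machine help in the case of $I_{19}$. For $p=2$,
they use wild ramification and results on Frobenius-minimal curves.

The proof below works with whole polynomials instead of their coefficients. For
$p\neq 2$, the new ingredient is the chain of identities
(\ref{eq:C})--(\ref{eq:F}). It handles both fibre types and all these
characteristics, including $0$ and $3$, at once. For $p=2$, both bounds come from
the congruence $\Delta\equiv a_3^4 \bmod a_1^3$. The normal forms and the examples
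are known: they are taken from \cite[\S\S 3, 4]{SS2} for $p\neq2$, and from
\cite[\S\S 4--6]{S} for $p=2$.

Section \ref{s:W} recalls the standard facts that we need. Sections \ref{s:odd}
and \ref{s:2} prove the theorem. In Section \ref{s:unique}, which is not part of
that proof, the same identities recover the uniqueness theorem of \cite{SS2}.

\section{Weierstrass equations}\label{s:W}

A relatively minimal elliptic surface over $\PP^1$ with a section is K3 if and
only if it has an equation
\begin{equation}\label{eq:W}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[t],\quad \deg a_i\leq 2i,
\end{equation}
with discriminant $\Delta\neq 0$, which is minimal at every point of $\PP^1$ (see
\cite{SSh}). At $\infty$, this refers to the equation over $k[[s]]$, $s=1/t$, with
coefficients $\tilde a_i=s^{2i}a_i(1/s)$. If $v$ denotes the order of vanishing in
$s$, and $\deg 0=-\infty$, then
\begin{equation}\label{eq:v}
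v(\tilde a_i)=2i-\deg a_i,\qquad v(\tilde\Delta)=24-\deg\Delta.
\end{equation}
Minimality at the finite points is automatic when $\deg\Delta<12$, as it will be
in all our examples. For $p\neq 2$, we complete the square and write
\begin{equation}\label{eq:ABC}
y^2=x^3+Ax^2+Bx+C .
\end{equation}

We always place the fibre in question at $\infty$. Let $n\geq 1$. Tate's algorithm
\cite[IV.9]{Si} gives the following necessary and sufficient conditions for the
equation at $\infty$ to be minimal with a fibre of the stated type.

\begin{enumerate}
\item[(a)] $p\neq 2$, type $I_n$ (put $e=0$) or $I_n^*$ (put $e=1$): after a
translation of $x$ by an element of $k[[s]]$,
\[
v(\tilde A)=e,\quad v(\tilde B)>2e,\quad v(\tilde C)>3e,\quad v(\tilde\Delta)=n+6e.
\]
\item[(b)] $p=2$, type $I_n$: $v(\tilde a_1)=0$ and $v(\tilde\Delta)=n$.
\item[(c)] $p=2$, type $I_n^*$: after a substitution
$(x,y)\mapsto(x+r,\,y+qx+w)$ with $r,q,w\in k[[s]]$,
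\[
v(\tilde a_1)\geq 1,\quad v(\tilde a_2)=1,\quad v(\tilde a_3)\geq\tfrac{n+3}2,\quad
v(\tilde a_4)\geq\tfrac{n+4}2,\quad v(\tilde a_6)\geq n+3,
\]
with equality for $\tilde a_3$ if $n$ is odd, and for $\tilde a_4$ if $n$ is even.
\end{enumerate}

\section{Proof of Theorem \ref{Thm} in characteristic $\neq 2$}\label{s:odd}

Dropping a factor $16$, we write the discriminant of (\ref{eq:ABC}) as
\[
\Delta=A^2B^2-4A^3C-4B^3+18ABC-27C^2 .
\]
A translation $x\mapsto x+r$ fixes $\Delta$ and replaces $(A,B,C)$ by
\begin{equation}\label{eq:shift}
(A+3r,\;\; B+2Ar+3r^2,\;\; C+Br+Ar^2+r^3).
\end{equation}
This shows that the translation in (a) only matters modulo $s^2$. So it can be
realised by a global translation $x\mapsto x+r_0t^4+r_1t^3$. Put $m=4$ for a fibre
of type $I_n$, and $m=3$ for type $I_n^*$. By (\ref{eq:v}), condition (a) becomes
\begin{equation}\label{eq:deg}
\deg A=m,\qquad \deg B<2m,\qquad \deg C<3m,
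\end{equation}
together with $n=6m-\deg\Delta$. Both upper bounds in Theorem \ref{Thm} read
$n\leq 5m-1$, so they follow from the next statement.

\begin{Proposition}\label{Prop:odd}
Let $p\neq 2$ and $m\in\{3,4\}$. If $A,B,C\in k[t]$ satisfy (\ref{eq:deg}) and
$\Delta\neq0$, then $\deg\Delta>m$.
\end{Proposition}

\emph{Proof.} If $\deg B\geq m$, choose a monomial $r$ such that $2Ar$ cancels the
leading term of $B$. Then $\deg r<m$, so (\ref{eq:shift}) preserves (\ref{eq:deg})
and lowers $\deg B$. Hence we may assume $\deg B\leq m-1$. Put\footnote{Up to
constant factors, $D,E,F$ are the classical expressions $b_8$, $b_2b_8-b_4b_6$,
$b_4b_8-b_6^2$ which occur in the fourth division polynomial.}
\[
D=B^2-4AC,\qquad E=AD+2BC,\qquad F=BD+8C^2 .
\]
Directly from the definitions,
\begin{align}
(4A^3-18AB+27C)\,C&=A^2B^2-4B^3-\Delta,\label{eq:C}\\
A^2D&=\Delta+4B^3-18ABC+27C^2,\label{eq:D}\\
AE&=\Delta+4BD+27C^2,\label{eq:E}\\
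AF&=BE-2CD.\label{eq:F}
\end{align}
Suppose that $\deg\Delta\leq m$. We compare degrees in these identities in turn,
using $m\leq 4$ in the last two.
\[
\begin{array}{c|c|l|l}
 & \text{degree of first factor} & \text{degree of right-hand side} & \text{conclusion}\\
\hline
(\ref{eq:C}) & 3m & \leq 4m-2 & \deg C\leq m-2\\
(\ref{eq:D}) & 2m & \leq 3m-3 & \deg D\leq m-3\\
(\ref{eq:E}) & m & \leq \max(m,\,2m-4)=m & E\in k\\
(\ref{eq:F}) & m & \leq \max(m-1,\,2m-5)<m & F=0
\end{array}
\]
By the definition of $F$ and by (\ref{eq:F}), we are left with
\begin{equation}\label{eq:end}
BD=-8C^2,\qquad BE=2CD.
\end{equation}
If $C=0$, then $B^3=BD=0$ and so $\Delta=0$. Thus $C\neq0$, and (\ref{eq:end})
shows that $B,D,E$ are non-zero too. A root of $D$ would be a root of $C$, hence
of the non-zero constant $E=AD+2BC$. So $D$ is constant. Now (\ref{eq:end}) gives
$2\deg C=\deg B=\deg C$, so $B$ and $C$ are constant. But then $A=(E-2BC)/D$ is
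constant, a contradiction. \hfill$\Box$

The bounds are attained by the following equations from \cite{SS2}. Their
discriminants are quickly computed from (\ref{eq:E}).
\[
\begin{array}{c|c|c}
 & m=4 & m=3\\
\hline
A & t^4+t^3+3t^2+1 & t^3+2t\\
B & 2(t^3+t^2+2t) & -2(t^2+1)\\
C & t^2+t+1 & t\\
D & -4(t+1) & 4\\
E & 4(t-1) & 4t\\
\Delta & 4t^5+5t^4+18t^3+3t^2+14t-31 & 4t^4+13t^2+32
\end{array}
\]
For every $p\neq 2$, they satisfy (\ref{eq:deg}) and $\deg\Delta=m+1$. By (a),
they define K3 surfaces with a fibre of type $I_{19}$ and $I_{14}^*$,
respectively. This proves Theorem \ref{Thm} for $p\neq 2$.

\section{Proof of Theorem \ref{Thm} in characteristic $2$}\label{s:2}

For $p=2$, the discriminant of (\ref{eq:W}) is
\begin{equation}\label{eq:Delta2}
\Delta=a_1^4b_8+a_1^3a_3^3+a_3^4,\qquad b_8=a_1^2a_6+a_1a_3a_4+a_2a_3^2+a_4^2 .
\end{equation}
Again one degree bound will serve for both fibre types.

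\begin{Proposition}\label{Prop:2}
Let $p=2$ and $d=\deg a_1\in\{1,2\}$. If $\Delta\neq 0$, then $\deg\Delta\geq 3d$.
\end{Proposition}

\emph{Proof.} A translation $x\mapsto x+r$ fixes $a_1$ and $\Delta$, and adds
$ra_1$ to $a_3$. So we may assume $\deg a_3<d$. Then $\deg a_3^4\leq 4d-4<3d$.
Suppose that $\deg\Delta<3d$ as well. Since $\Delta\equiv a_3^4\bmod a_1^3$, we
obtain $\Delta=a_3^4$. This means that
\[
a_1b_8=a_3^3\neq 0 .
\]
In particular, $a_3$ is not constant, so $a_3$ is linear and $d=2$. Up to non-zero
constants, we therefore have $a_1=a_3^2$ and $b_8=a_3$. But then (\ref{eq:Delta2})
gives $a_4^2\equiv b_8\bmod a_3^2$. Hence the square $a_4^2$ has a simple zero at
the root of $a_3$, which is absurd. \hfill$\Box$

\subsection{Multiplicative case}

By (b), a fibre of type $I_n$ at $\infty$ means that $\deg a_1=2$ and
$n=24-\deg\Delta$. Proposition \ref{Prop:2} gives $n\leq 18$. Equality holds for
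the K3 surface
\[
y^2+t^2xy+y=x^3,\qquad \Delta=t^6+1 .
\]

\subsection{Additive case}

Suppose that the fibre at $\infty$ has type $I_n^*$ with $n\geq 14$. Apply the
substitution in (c), which changes neither $\tilde a_1$ nor $\tilde\Delta$. Then
$v(\tilde a_3),v(\tilde a_4)\geq 9$ and $v(\tilde a_6)\geq 17$, so
$v(\tilde b_8)\geq 18$. The last two terms of $\tilde\Delta$ in (\ref{eq:Delta2})
vanish to order greater than $24$. Therefore
\[
24\;\geq\; v(\tilde\Delta)\;=\;v(\tilde a_1^4\tilde b_8)\;\geq\; 4\,v(\tilde a_1)+18 .
\]
As $v(\tilde a_1)\geq 1$, this forces $v(\tilde a_1)=1$ and
$v(\tilde\Delta)\geq 22$. In other words, $\deg a_1=1$ and $\deg\Delta\leq 2$,
contradicting Proposition \ref{Prop:2}. Hence $n\leq 13$.

For equality, take the following member of the family in \cite[\S 6.2]{S}:
\[
y^2+txy+y=x^3+t^3x^2+t,\qquad \Delta=t^3+1 .
\]
Its equation at $\infty$ is $y^2+sxy+s^6y=x^3+sx^2+s^{11}$. The translation
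$x\mapsto x+s^5+s^7$ turns this into
\[
y^2+sxy+s^8y=x^3+(s+s^5+s^7)\,x^2+(s^{10}+s^{14})\,x+s^{17}+s^{19}+s^{21}.
\]
By (c), we have a K3 surface with a fibre of type $I_{13}^*$. The proof of Theorem
\ref{Thm} is complete.

\section{Application to uniqueness}\label{s:unique}

The identities of Section \ref{s:odd} also settle the case of equality.

\begin{Corollary}[Sch\"utt--Schweizer \cite{SS2}]
Let $p\neq 2$. Up to isomorphism, there is only one elliptic K3 surface over $k$
with a fibre of type $I_{19}$, and only one with a fibre of type $I_{14}^*$.
\end{Corollary}

\emph{Proof.} Repeat the proof of Proposition \ref{Prop:odd} with
$\deg\Delta=m+1$. The bounds on the degrees of $B,C,D$ are unchanged, and still
$C\neq0$. This time (\ref{eq:E}) gives $\deg E=1$, and (\ref{eq:F}) gives
$F\in k$.

If $F=0$, then $BE=2CD$ implies $\deg B\leq\deg C$. So $D=B^2-4AC$ has degree at
least $m$, which is false. Hence $F\neq 0$, and (\ref{eq:F}) gives $\deg B=m-1$.
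The definitions of $D$ and $F$ then force $\deg C=m-2$ and $\deg D=m-3$. They also
show that $C,D,F$ determine $B$ and $A$, and that
\[
F^2\equiv B^6\equiv D^3 \mod C .
\]
We normalise $C,D,F$ by affine changes of $t$ and by rescaling $x$ and $y$. The
latter multiplies $C,D,F$ by $\lambda^3,\lambda^4,\lambda^6$, for any
$\lambda\in k^*$.

If $m=3$, then $D$ and $F$ are non-zero constants with $F^2=D^3$. We rescale to
$D=F=1$ and choose the coordinate so that $C=t$.

If $m=4$, let $t_0$ be the root of the linear polynomial $(D^3-F^2)/C$. We rescale
to $D(t_0)=F=1$ and choose the coordinate so that $D=t$. Then $C=c\,(t^2+t+1)$
with $c\in k$. Evaluating $F=BD+8C^2$ at $t=0$ gives $8c^2=1$, and $\lambda=-1$
exchanges the two values of $c$. \hfill$\Box$

\end{document}
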